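\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
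\newcommand{\Law}{\mathscr L}
\newcommand{\1}{\mathbf 1}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sgn}{sgn}

\title{Weak Well-Posedness for McKean--Vlasov SDEs with Common Noise:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McKean--Vlasov stochastic differential equations (SDEs) with common noise are studied when the coefficients are measurable and path dependent and the conditional law enters through the drift. Hammersley, \v{S}i\v{s}ka and Szpruch proved uniqueness in joint law assuming that the driftless equation has a unique strong solution. It is shown here that \emph{weak} well-posedness of the driftless equation is necessary and sufficient for existence and uniqueness, provided that the private noise dominates the common noise on a right neighbourhood of every time. The conditional law is then adapted to the common noise. The proviso is sharp: every deterministic bound on the ratio of the two noises that violates it admits a counterexample. Without the proviso, the exact condition is weak well-posedness of a system of two driftless particles. The drift need only be Lipschitz for the Hellinger distance, and linear growth and degenerate diffusions are allowed. The main step is a contraction argument based on martingale representation.
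\end{abstract}

\section{Introduction}

A McKean--Vlasov SDE with common noise governs one member of an infinite mean-field system whose particles are driven by a shared Brownian motion as well as by private ones. Its coefficients involve the law of the particle given the shared randomness. For irregular coefficients, this randomness need not be generated by the shared Brownian motion, and a uniqueness theorem has to control whatever else it may contain.

Fix $T<\infty$, and let $I:=[0,T]$ and $\cC:=C(I;\bR^d)$. For $m\in\cP(\cC)$, denote by $m_t$ the image of $m$ under the stopping map $x\mapsto x_{\cdot\wedge t}$. All coefficients are Borel and \emph{progressive}: at time $t$ they depend on $(x,m)$ only through $(x_{\cdot\wedge t},m_t)$. Given an initial law $\lambda\in\cP(\bR^d)$, the equation of interest is
\begin{equation}\label{eq:MKV}
dX_t=b(t,X,\mu_t)\,dt+\sigma(t,X)\,dW_t+\rho(t,X)\,dB_t,\qquad X_0\sim\lambda,\qquad \mu=\Law(X\,|\,\cG_T).
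\end{equation}
The private noise $W$ and the common noise $B$ are independent Brownian motions of any finite dimensions. The filtration $\bG=(\cG_t)_{t\in I}$ carries the shared randomness, including $B$, and is part of the solution.

Hammersley, \v{S}i\v{s}ka and Szpruch \cite[Theorem 3.3]{HSS} proved that the law of $(X,\mu,B,W)$ is unique if $\sigma$ is invertible, $\sigma^{-1}b$ is bounded and Lipschitz in the measure for total variation, and the equation without drift has a unique \emph{strong} solution. The last hypothesis is pathwise, although the conclusion concerns only laws. It fails already for some continuous, uniformly elliptic coefficients on the line \cite{Barlow}. There is a real obstacle to weakening it. A weak solution may contain randomness that is not generated by $(X_0,W,B)$, and some of this could be shared by all the particles and so enter $\mu$. The aim here is to decide when that happens.

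Write $b=b_0+\sigma\beta$, where $b_0$ does not depend on the measure; in \cite{HSS}, $b_0=0$. Deleting $\sigma\beta$ from \eqref{eq:MKV} leaves a classical SDE, called the \emph{one-point equation}. Two copies of it, with the same $B$ and independent private noises, form the \emph{two-point equation}. The term \emph{well posed} always refers to weak existence together with uniqueness in law.

\paragraph{First Key Result: See Theorem \ref{thm:two}.} Suppose that, along almost every path, each time has a right neighbourhood on which $\rho\rho^\top$ is bounded by a multiple of $\sigma\sigma^\top$. If the one-point equation is well posed, then so is the two-point equation. No regularity, ellipticity or Markov property is needed.

\paragraph{Second Key Result: See Theorem \ref{thm:main}.} Let $\beta$ be Lipschitz in the measure for the Hellinger distance. Then \eqref{eq:MKV} is well posed if and only if the two-point equation is, and in that case $\mu$ is adapted to $B$. Under the domination condition above, \eqref{eq:MKV} is therefore well posed \emph{if and only if the one-point equation is}.

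\medskip
This is the main theorem, and it contains \cite[Theorem 3.3]{HSS}. It also allows linear growth of the interaction, an extension anticipated in \cite{HSS}. For bounded Markovian diffusion coefficients with $\sigma\sigma^\top$ uniformly elliptic, it reduces the whole question to the martingale problem for $\sigma\sigma^\top+\rho\rho^\top$. In particular, no continuity is needed in dimension one, nor in dimension two for time-independent diffusion coefficients (Corollary \ref{cor:markov}).

One would like to replace `strong' by `weak' in the theorem of \cite{HSS} without adding any condition. This is not possible.

\paragraph{Third Key Result: See Theorems \ref{thm:sharp} and \ref{thm:markovex}.} Let $\bar\kappa$ be a function of time that is essentially unbounded on every right neighbourhood of some point. There are coefficients with $\sigma$ invertible, $|\sigma^{-1}\rho|\le\bar\kappa$ and $b=0$ for which the one-point equation is well posed, but uniqueness in joint law fails for \eqref{eq:MKV}. Without domination, uniqueness can also fail for Markovian coefficients.

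\medskip
Earlier work falls into two groups. The first concerns McKean--Vlasov equations. Without common noise, drifts that are Lipschitz for total variation were treated by Jourdain \cite{Jourdain}, Mishura and Veretennikov \cite{MV} and Lacker \cite{Lacker}, and interactions of linear growth by Han \cite{Han}. The Girsanov fixed point of Section \ref{sec:main} is a conditional version of Lacker's, with the classical Hellinger process \cite[Chapter IV]{JS} in place of relative entropy. With common noise, well-posedness under Lipschitz, monotonicity or smoothness assumptions is proved in \cite{KX,CG,KNRS,FHL}. Those assumptions also permit measure dependence in $\sigma$ and $\rho$, which is impossible in the present generality (Remark \ref{rem:other}). For irregular drifts, Crowell \cite{Crowell} proves existence, and Cardaliaguet and Jourdain \cite{CJ} study regularisation by an additive common noise when the interaction is through the conditional mean.

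The second group concerns stochastic flows and strong solutions. Describing random kernels by their $n$-point motions, and distinguishing the solutions that are functions of the noise from the others, are ideas of Le Jan and Raimond \cite{LJR}; see \cite{LJR3} for uniqueness in some explicit examples with discontinuous coefficients. Identity \eqref{eq:key} below is one step of a Wiener chaos expansion of the kind introduced by Veretennikov and Krylov \cite{VK}. Prokaj \cite{Prokaj} showed that a dominating additive noise makes Tanaka's equation pathwise unique, and that domination cannot be omitted there. The first counterexample in Section \ref{sec:sharp} adapts Tsirelson's construction \cite{Tsirelson}. The principal new points here are the passage from one particle to two for arbitrary coefficients, its sharpness, and the resulting characterisation of well-posedness for \eqref{eq:MKV}.

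\subsection{Definitions of Solutions}

Filtrations are replaced by their usual augmentations, and $\bF^Y$ denotes the one generated by a process $Y$. In every SDE, the drift and the squared diffusion coefficients are required to be almost surely integrable in time. The horizon $T$ is arbitrary, and uniqueness on every $[0,T]$ gives uniqueness on the half-line used in \cite{HSS}. Hypotheses on the driftless equation are understood on $[0,T]$, as in the proof of \cite[Lemma 3.5]{HSS}.

\begin{definition}[Set-up]\label{def:setup}
A set-up is a filtered probability space $(\Omega,\cF,\bF,\bP)$ with an $\bF$ Brownian motion $(W,B)$, a continuous adapted $\bR^d$ valued process $X$ and a filtration $\bG\subset\bF$ such that:
\begin{enumerate}[i)]
\item $B$ is $\bG$ adapted, and $\E[U|\cG_T]=\E[U|\cG_t]$ for every $t$ and every bounded $\cF_t$ measurable $U$;
\item $W$ is a Brownian motion in the filtration $\bH:=(\cF_t\vee\cG_T)_{t\in I}$;
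\item $X_0$ has law $\lambda$ and is independent of $\cG_T$.
\end{enumerate}
\end{definition}

\begin{definition}[Weak Solution]\label{def:weak}
A weak solution to \eqref{eq:MKV} is a set-up on which \eqref{eq:MKV} holds. Uniqueness in joint law means that $(X,\mu,B,W)$ has the same law in all weak solutions. The equation is well posed if it has a weak solution and uniqueness in joint law holds.
\end{definition}

Definition 1.4 of \cite{HSS} asks instead that $\mu_t=\Law(X_{\cdot\wedge t}|\cF^{B,\mu}_t)$, that $\bF^{B,\mu}$ be immersed in $\bF^{X,B,\mu}$, and that the increments of $W$ after time $s$ be independent of $\cF^{B,\mu}_T\vee\cF^X_s$. Its remaining compatibility condition is automatic. It is read here with $X_0$ independent of $(B,\mu)$, as in \cite[Proposition 1.5 and Definition 3.4]{HSS}; otherwise conditioning on $X_0$ would destroy uniqueness.

\begin{proposition}\label{prop:defs}
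A weak solution is a weak solution in the sense of \cite{HSS}. If $\sigma$ is invertible, the converse holds for a suitable choice of $\bF$ and $\bG$.
\end{proposition}

\begin{proof}
In a weak solution, $\mu_t$ is $\cG_t$ measurable by i), so $\bF^{B,\mu}\subset\bG$. The tower property gives $\mu_t=\Law(X_{\cdot\wedge t}|\cF^{B,\mu}_u)$ for all $u\ge t$. This is the required identity together with the immersion. The independence conditions follow from ii) and iii).

Conversely, take $\bG:=\bF^{B,\mu}$ and $\bF:=\bF^{X,B,\mu}$. The process $W=\int\sigma^{-1}(dX-b\,dt-\rho\,dB)$ is adapted to this $\bF$. Condition i) is the immersion, and ii) is the independence of the increments of $W$.
\end{proof}

\subsection{Associated One-Point and Two-Point Equations}

The one-point equation is
\begin{equation}\label{eq:one}
dX_t=b_0(t,X)\,dt+\sigma(t,X)\,dW_t+\rho(t,X)\,dB_t,\qquad X_0\sim\lambda.
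\end{equation}
The two-point equation, driven by a Brownian motion $(W^1,W^2,B)$, is
\begin{equation}\label{eq:two}
dX^i_t=b_0(t,X^i)\,dt+\sigma(t,X^i)\,dW^i_t+\rho(t,X^i)\,dB_t,\quad i=1,2,\qquad (X^1_0,X^2_0)\sim\lambda\otimes\lambda.
\end{equation}
Weak solutions of these equations are meant in the classical sense, and uniqueness refers to the law of $X$ or of $(X^1,X^2)$. A set-up on which \eqref{eq:one} holds is called a \emph{reference set-up}.

\section{From One Particle to Two}\label{sec:two}

\subsection{Assumptions}

Define
\[
\kappa(t,x):=\inf\{c\ge0:\ |\rho(t,x)^\top z|\le c\,|\sigma(t,x)^\top z|\text{ for all }z\in\bR^d\}\in[0,\infty].
\]
This function is progressive. For invertible $\sigma$ it is the operator norm of $\sigma^{-1}\rho$.

\begin{assumption}[Domination]\label{ass:dom}
Every weak solution $X$ to \eqref{eq:one} almost surely has the following property: for each $t\in[0,T)$ there is an $\varepsilon>0$ such that $\kappa(\cdot,X)$ is essentially bounded on $(t,t+\varepsilon)$.
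\end{assumption}

Both $\varepsilon$ and the bound may depend on $t$ and on the path. The assumption holds if $\rho$ is bounded and $\sigma\sigma^\top$ is uniformly elliptic. It also holds if $\sigma$ is invertible and $t\mapsto(\sigma^{-1}\rho)(t,x)$ is right-continuous for every $x$.

\subsection{Auxiliary Lemmas}

\begin{lemma}[Construction of Set-ups]\label{lem:setup}
Let $(X,W,B)$ be a weak solution to \eqref{eq:one} in a filtration $\bF$. Let $\bG\subset\bF$ be a filtration to which $B$ is adapted, with $\cG_0$ independent of $X_0$. Suppose that there is a $\bG$ adapted $\bF$ Brownian motion $V$, with $\langle V,W\rangle=0$, such that every bounded $\bG$ martingale is the sum of its initial value and a stochastic integral against $V$. Then these objects form a reference set-up. In particular, one may take $\bG=\bF^B$.
\end{lemma}

\begin{proof}
Let $Y$ be bounded and $\cG_T$ measurable, and put $N_t:=\E[Y|\cG_t]$. By hypothesis $N$ is an $\bF$ martingale orthogonal to $W$. For bounded $\cF_s$ measurable $U$,
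\[
\E[UY]=\E[UN_s]=\E\big[\E[U|\cG_s]\,Y\big].
\]
This proves i), and the case $s=0$ gives iii). By orthogonality, $N_t\exp\{\mathrm iu\cdot(W_t-W_s)+|u|^2(t-s)/2\}$, $t\ge s$, is a bounded martingale. Hence
\[
\E\big[UYe^{\mathrm iu\cdot(W_t-W_s)}\big]=\E\big[UN_te^{\mathrm iu\cdot(W_t-W_s)}\big]=e^{-|u|^2(t-s)/2}\,\E[UY],
\]
which proves ii).
\end{proof}

\begin{lemma}[Doubling]\label{lem:double}
Extend a reference set-up by a pair $(X',W')$ that, given $\cG_T$, is a conditionally independent copy of $(X,W)$. Then $(X,X')$, driven by $(W,W',B)$, is a weak solution to \eqref{eq:two}.
\end{lemma}

\begin{proof}
Let $s<t$. Take bounded random variables $G$, $U$ and $U'$, measurable for $\cG_s$, $\cF^{X,W}_s$ and $\cF^{X',W'}_s$ respectively. By ii) and i),
\[
\E\big[Ue^{\mathrm iu\cdot(W_t-W_s)}\,\big|\,\cG_T\big]=e^{-|u|^2(t-s)/2}\,\E[U|\cG_s],
\]
and the same holds for the copy. Conditioning on $\cG_T$, and then using the independence of $B_t-B_s$ and $\cG_s$, gives
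\[
\E\big[GUU'e^{\mathrm iu\cdot(W_t-W_s)+\mathrm iu'\cdot(W'_t-W'_s)+\mathrm iw\cdot(B_t-B_s)}\big]=e^{-(|u|^2+|u'|^2+|w|^2)(t-s)/2}\,\E[GUU'].
\]
Thus $(W,W',B)$ is a Brownian motion in $\bG\vee\bF^{X,W,X',W'}$. The triple $(X',W',B)$ has the law of $(X,W,B)$, so it satisfies \eqref{eq:one}. By iii), $(X_0,X'_0)\sim\lambda\otimes\lambda$.
\end{proof}

\begin{lemma}\label{lem:crit}
Equation \eqref{eq:two} is well posed if and only if \eqref{eq:one} is well posed and, on every reference set-up,
\begin{equation}\label{eq:P}
\Law(X\,|\,\cG_T)=\Law(X\,|\,B)\quad\text{almost surely.}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:two} is well posed. The first component of its solution solves \eqref{eq:one}. By Lemmas \ref{lem:setup} and \ref{lem:double}, every solution to \eqref{eq:one} is such a first component, so \eqref{eq:one} is well posed. Now double a reference set-up twice, once with $\bG$ and once with $\bF^B$. For bounded Borel $f$, the two values of $\E[f(X)f(X')]$ agree, that is,
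\[
\E\big[\E[f(X)|\cG_T]^2\big]=\E\big[\E[f(X)|B]^2\big].
\]
The second conditional expectation is an orthogonal projection of the first, so they are equal.

For the converse, a solution to \eqref{eq:two} exists by doubling. Take any solution and put $\bG:=\bF^{X^2,W^2,B}$. By Lemma \ref{lem:cherny}, the triple $(X^2,W^2,B)$ itself solves a well-posed SDE driven by $(W^2,B)$. By Theorem \ref{thm:JY}, $\cG_0$ is generated by $X^2_0$ up to null sets, and bounded $\bG$ martingales are represented by $V:=(W^2,B)$. Lemma \ref{lem:setup} shows that $(X^1,W^1,B)$ and $\bG$ form a reference set-up. By \eqref{eq:P}, $X^1$ and $X^2$ are conditionally independent given $B$. The law of each $(X^i,B)$ is unique by Lemma \ref{lem:cherny}, and therefore so is the law of $(X^1,X^2)$.
\end{proof}

\subsection{Two-Point Theorem}

\begin{theorem}[One Particle Determines Two]\label{thm:two}
Let Assumption \ref{ass:dom} hold. If \eqref{eq:one} is well posed, then \eqref{eq:two} is well posed.
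\end{theorem}

\noindent\emph{Proof Outline.} The failure of \eqref{eq:P} is measured by a bounded operator $\Delta$. Martingale representation expresses $\Delta f$ through the action of $\Delta$ on the integrand of $f$ against $B$. By domination, this integrand carries at most a fixed fraction of the variance of $f$, which forces $\Delta=0$. An exhaustion by stopping times deals with the local nature of Assumption \ref{ass:dom}.

\begin{proof}
Let $\Lambda$ be the law of the solution to \eqref{eq:one}, and let $(\cD_t)$ be the augmented canonical filtration of $(\cC,\Lambda)$. Fix a reference set-up and define
\[
\Delta:L^2(\Lambda)\to L^2(\bP),\qquad \Delta f:=\E[f(X)|\cG_T]-\E[f(X)|B].
\]
This linear operator has norm at most one. It acts componentwise on vectors, and $\|\cdot\|$ denotes the norm of either $L^2$ space. By Lemma \ref{lem:crit}, it suffices to show that $\Delta=0$.

\emph{Step 1.} Let $f\in L^2(\Lambda)$. Theorem \ref{thm:JY} gives a predictable process $H$ on $\cC$ such that, with $J:=\sigma^\top H$ and $K:=\rho^\top H$,
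\begin{equation}\label{eq:rep}
f(X)=f_0(X_0)+\int_0^TJ_t(X)\cdot dW_t+\int_0^TK_t(X)\cdot dB_t,\qquad \int_0^T\big(\|J_t\|^2+\|K_t\|^2\big)\,dt\le\|f\|^2.
\end{equation}
The essential point is that $K_t$ is again a function of the path of $X$ alone. Apply Lemma \ref{lem:fubini} with $\bG$, and also with $\bF^B$, which is permitted by Lemma \ref{lem:setup}. Since $X_0$ is independent of $\cG_T$, subtraction gives $\Delta f=\int_0^T\Delta K_t\cdot dB_t$, for a predictable version of the integrand. By the It\^o isometry,
\begin{equation}\label{eq:key}
\|\Delta f\|^2=\int_0^T\|\Delta K_t\|^2\,dt.
\end{equation}

\emph{Step 2.} For a $(\cD_t)$ stopping time $\tau\le T$, let $c(\tau)\in[0,1]$ be the norm of the restriction of $\Delta$ to $L^2(\cD_\tau)$. Put $\cT:=\{\tau:c(\tau)=0\}$. Suppose that $\tau\in\cT$, that $\tau'$ is a stopping time with $\tau\le\tau'\le T$, and that $\kappa\le n$ holds $dt\otimes\Lambda$ almost everywhere on $\{\tau<t\le\tau'\}$. It will be shown that $\tau'\in\cT$.

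Let $f\in L^2(\cD_{\tau'})$. The martingale $\E^\Lambda[f|\cD_t]$ is constant after $\tau'$, so for almost every $t$,
\[
K_t=K_t\1_{\{t\le\tau\}}+K_t\1_{\{\tau<t\le\tau'\}}.
\]
The first term is $\cD_\tau$ measurable, so $\Delta$ annihilates it. The second is $\cD_{\tau'}$ measurable. On $\{\tau<t\le\tau'\}$ one has $|K|\le n|J|$, and thus $|K|^2\le\frac{n^2}{1+n^2}(|J|^2+|K|^2)$. By \eqref{eq:key} and \eqref{eq:rep},
\[
\|\Delta f\|^2\le c(\tau')^2\int_0^T\|K_t\1_{\{\tau<t\le\tau'\}}\|^2\,dt\le \frac{n^2}{1+n^2}\,c(\tau')^2\,\|f\|^2.
\]
Taking the supremum over $f$ gives $c(\tau')^2\le\frac{n^2}{1+n^2}c(\tau')^2$, so $c(\tau')=0$.

\emph{Step 3.} By Theorem \ref{thm:JY}, $\cD_0$ is generated by $x_0$ up to null sets. Hence $0\in\cT$ by iii). By the same theorem, $N_t:=\E^\Lambda[f|\cD_t]$ is continuous for every $f\in L^2(\Lambda)$. The identity
\[
N_{\tau\vee\tau'}=N_\tau+N_{\tau'}-N_{\tau\wedge\tau'}
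\]
shows that $\cT$ is closed under maxima. If $\tau_k\uparrow\tau$, then $N_{\tau_k}\to N_\tau$ in $L^2$, so $\cT$ is closed under increasing limits. Consequently some $\tau^*\in\cT$ maximises $\E^\Lambda[\tau]$ over $\cT$. For $n\in\mathbb N$, define the stopping time
\[
\zeta_n:=\inf\Big\{t\ge\tau^*:\int_{\tau^*}^t\1_{\{\kappa(s,x)>n\}}\,ds>0\Big\}\wedge T.
\]
Step 2 gives $\zeta_n\in\cT$, so $\zeta_n=\tau^*$ almost surely for all $n$. On $\{\tau^*<T\}$, however, Assumption \ref{ass:dom} almost surely gives an $n$ with $\zeta_n>\tau^*$. Therefore $\tau^*=T$ almost surely, and $\Delta=0$.
\end{proof}

\section{Existence and Uniqueness in Joint Law}\label{sec:main}

The Hellinger distance is given by $\dH(m,m')^2:=\int(\sqrt{dm}-\sqrt{dm'})^2$. With $\dTV(m,m'):=\sup_A|m(A)-m'(A)|$, one has $\dH^2/2\le\dTV\le\dH$. In particular, $\dH$ is complete.

\begin{assumption}[Drift]\label{ass:drift}
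The drift is $b(t,x,m)=b_0(t,x)+\sigma(t,x)\beta(t,x,m)$. There are a constant $L$ and a weight $v$ such that, with $M_t(m):=(\int v_t^2\,dm)^{1/2}$,
\begin{align}
|\beta(t,x,m)|&\le L\big(v_t(x)+M_t(m)\big),\label{eq:growth}\\
|\beta(t,x,m)-\beta(t,x,m')|&\le L\big(v_t(x)+M_t(m)+M_t(m')\big)\,\dH(m_t,m'_t)\label{eq:lip}
\end{align}
whenever $M_T(m)$ and $M_T(m')$ are finite. Moreover, one of the following holds:
\begin{enumerate}[(a)]
\item $v\equiv1$;
\item $v_t(x)=1+\sup_{s\le t}|x_s|$, $|b_0|+|\rho|\le Lv$, $|\sigma|\le L$, and $\lambda$ has a finite second moment.
\end{enumerate}
In case (b), weak solutions are required to satisfy $M_T(\mu)<\infty$ almost surely.
\end{assumption}

Case (a) says that $\beta$ is bounded and Hellinger Lipschitz, and imposes nothing on $b_0$, $\sigma$, $\rho$ or $\lambda$. It admits $\beta=\sqrt{m_t(A)}$, which in general is only $\frac12$-H\"older for $\dTV$. It also admits an unbounded $\sigma^{-1}b$ that is Lipschitz in the measure: take $b_0:=b(\cdot,\cdot,m^0)$ for a fixed $m^0$. By the Cauchy--Schwarz inequality, case (b) admits $\beta=\int k(t,x,y)\,m(dy)$ for any progressive kernel with $|k(t,x,y)|\le C(v_t(x)+v_t(y))$.

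\begin{theorem}[Characterisation of Well-Posedness]\label{thm:main}
Let Assumption \ref{ass:drift} hold.
\begin{enumerate}[1.]
\item Equation \eqref{eq:MKV} has a weak solution if and only if \eqref{eq:one} has one.
\item Equation \eqref{eq:MKV} is well posed if and only if \eqref{eq:two} is well posed. In that case there is a Borel map $\Psi$ such that every weak solution satisfies $\mu=\Psi(B)$ almost surely, and $(\mu_t)_{t\in I}$ is $\bF^B$ adapted.
\item If Assumption \ref{ass:dom} also holds, then \eqref{eq:MKV} is well posed if and only if \eqref{eq:one} is well posed.
\end{enumerate}
\end{theorem}

\begin{remark}
If \eqref{eq:one} has a unique strong solution, then in \eqref{eq:two} each $X^i$ is a fixed function of $(X^i_0,W^i,B)$, so \eqref{eq:two} is well posed. In view of Proposition \ref{prop:defs}, part 2 therefore contains \cite[Theorem 3.3]{HSS}. It adds existence and the adaptedness of $\mu$ under the hypotheses made there.
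\end{remark}

\begin{corollary}\label{cor:markov}
Let $\sigma$ and $\rho$ be bounded Borel functions of $(t,x_t)$ with $\sigma\sigma^\top$ uniformly elliptic, and put $a:=\sigma\sigma^\top+\rho\rho^\top$. Let $b$ be bounded, progressive, and Lipschitz in the measure for $\dH$, uniformly in $(t,x)$. Then \eqref{eq:MKV} is well posed if and only if the martingale problem for $\frac12\sum_{i,j}a_{ij}\partial_{ij}$ with initial law $\lambda$ has exactly one solution. This holds for every $\lambda$ in each of the following cases: $d=1$; $d=2$ and $a$ does not depend on time; $a$ is continuous in space, uniformly in time.
\end{corollary}

\begin{proof}
Apply part 3 with $b_0=0$ and $\beta=\sigma^\top(\sigma\sigma^\top)^{-1}b$. The three cases are classical uniqueness results for bounded, uniformly elliptic $a$; see \cite[Exercises 7.3.3 and 7.3.4, Theorem 7.2.1]{SV}.
\end{proof}

Theorem \ref{thm:main} is proved in Subsection \ref{sec:proof}, after \eqref{eq:MKV} has been turned into a fixed point problem on a reference set-up.

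\subsection{Auxiliary Lemmas}

Assumption \ref{ass:drift} is in force for the rest of this section. On a set-up, a \emph{flow} is a random element $\nu$ of $\cP(\cC)$ such that $M_T(\nu)<\infty$ almost surely and $\nu_t$ is $\cG_t$ measurable for every $t$. The stochastic exponential is denoted by $\cE$.

\begin{lemma}[Change of Drift]\label{lem:girsanov}
Consider a set-up on which $dX=(b_0+\sigma\theta)\,dt+\sigma\,dW+\rho\,dB$. Suppose that $\theta$ and $\theta'$ are $\bF$ predictable and bounded by $L(v_t(X)+M_t(\nu))$ for some flow $\nu$. Then $Z:=\cE(\int(\theta'-\theta)\cdot dW)$ is an $\bH$ martingale, and $\bP':=Z_T\bP$ agrees with $\bP$ on $\cF_0\vee\cG_T$. Replacing $\bP$ by $\bP'$ and $W$ by $W':=W-\int(\theta'-\theta)\,dt$ gives a set-up on which the same equation holds with $\theta'$ in place of $\theta$.
\end{lemma}

\begin{proof}
The process $Z$ is a positive local martingale in both $\bF$ and $\bH$. It is a martingale in both once $\E[Z_T]=1$. In case (a) this holds because the integrand is bounded. In case (b), put
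\[
\tau_n:=\inf\{t:v_t(X)\ge n\},\qquad \varsigma_k:=\inf\{t:M_t(\nu)\ge k\},\qquad \tau:=\tau_n\wedge\varsigma_k\wedge T,
\]
with $\inf\emptyset=\infty$. The integrand is bounded on $(0,\tau]$, so $\bP_{n,k}:=Z_\tau\bP$ is a probability measure that agrees with $\bP$ on $\cF_0\vee\cG_T$. Under it, the drift and diffusion coefficients of $X$ on $(0,\tau]$ are bounded by a multiple of $v_t(X)$ that does not depend on $n$. The Burkholder--Davis--Gundy and Gronwall inequalities give $\E_{n,k}[v_\tau(X)^2]\le C_k$. Hence
\[
\E[Z_T]\ge\bP_{n,k}(\tau_n\wedge\varsigma_k>T)\ge1-\bP(\varsigma_k\le T)-C_k/n^2.
\]
Letting $n\to\infty$ and then $k\to\infty$ yields $\E[Z_T]=1$.

It follows that $\bP'=\bP$ on $\cF_0\vee\cG_T$, which preserves iii). By Girsanov's theorem, under $\bP'$ the pair $(W',B)$ is an $\bF$ Brownian motion and $W'$ is an $\bH$ Brownian motion. Finally, for bounded $\cF_t$ measurable $U$, the variable $\E'[U|\cG_T]=\E[Z_tU|\cG_T]$ is $\cG_t$ measurable, so i) is preserved.
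\end{proof}

For a flow $\nu$ on a reference set-up, define
\begin{gather*}
Z^\nu:=\cE\Big(\int_0^\cdot\beta(t,X,\nu_t)\cdot dW_t\Big),\qquad \bP^\nu:=Z^\nu_T\,\bP,\qquad W^\nu:=W-\int_0^\cdot\beta(t,X,\nu_t)\,dt,
\end{gather*}
and let $\Phi(\nu)$ be the conditional law of $X$ given $\cG_T$ under $\bP^\nu$. For Borel $f\ge0$,
\begin{equation}\label{eq:Phi}
\int f\,d\Phi(\nu)_t=\E[Z^\nu_tf(X_{\cdot\wedge t})\,|\,\cG_T].
\end{equation}
If $\Phi(\nu)=\nu$, then by Lemma \ref{lem:girsanov} the pair $(\bP^\nu,W^\nu)$ gives a weak solution to \eqref{eq:MKV} with $\mu=\nu$. Every weak solution arises in this way. Indeed, Lemma \ref{lem:girsanov} with $\theta_t=\beta(t,X,\mu_t)$ and $\theta'=0$ turns it into a reference set-up, on which $Z^\mu_T$ is the density of the original measure.

\begin{lemma}[Pathwise Hellinger Estimate]\label{lem:hell}
Let $\nu$, $\nu'$, $m:=\Phi(\nu)$ and $m':=\Phi(\nu')$ be flows on a reference set-up. Almost surely, for all $t\in I$,
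\[
\dH(m_t,m'_t)^2\le L^2\big(M_T(\nu)^2+M_T(\nu')^2+M_T(m)^2+M_T(m')^2\big)\int_0^t\dH(\nu_s,\nu'_s)^2\,ds.
\]
\end{lemma}

\begin{proof}
Put $S:=(Z^\nu Z^{\nu'})^{1/2}$ and $\gamma_s:=\beta(s,X,\nu_s)-\beta(s,X,\nu'_s)$. By It\^o's formula, $S+\frac18\int|\gamma|^2S\,ds$ is an $\bH$ local martingale. Since $S\le(Z^\nu+Z^{\nu'})/2$, the stopped values of $S$ are uniformly integrable, and localisation gives
\[
1-\E[S_t|\cG_T]=\frac18\,\E\Big[\int_0^t|\gamma_s|^2S_s\,ds\,\Big|\,\cG_T\Big].
\]
Consider a regular conditional law of $(X,Z^\nu_t,Z^{\nu'}_t)$ given $\cG_T$. By \eqref{eq:Phi}, $m_t$ and $m'_t$ are images of the measures with densities $Z^\nu_t$ and $Z^{\nu'}_t$ relative to it. Taking images does not increase $\dH$, so
\[
\dH(m_t,m'_t)^2\le2-2\,\E[S_t|\cG_T]\le\frac18\int_0^t\E\big[(Z^\nu_s+Z^{\nu'}_s)|\gamma_s|^2\,\big|\,\cG_T\big]\,ds.
\]
By \eqref{eq:lip} and \eqref{eq:Phi}, the last integrand is at most
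\[
3L^2\big(M_T(m)^2+M_T(m')^2+2M_T(\nu)^2+2M_T(\nu')^2\big)\,\dH(\nu_s,\nu'_s)^2.
\]
This proves the estimate for each fixed $t$. It then holds for all $t$ simultaneously, because its left side is non-decreasing and its right side is continuous.
\end{proof}

\begin{lemma}[Fixed Point]\label{lem:fix}
On every reference set-up, exactly one flow $\mu$ satisfies $\Phi(\mu)=\mu$. It is the almost sure limit in $\dH$ of the iterates $\nu^{k+1}:=\Phi(\nu^k)$, where $\nu^0$ is the Dirac mass at the zero path.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:hell} and Gronwall's lemma, applied for each $\omega$.

There is a constant $C\ge1$ such that, for every flow $\nu$,
\begin{equation}\label{eq:apriori}
\E\big[M_t(\Phi(\nu))^2\big]=\E^\nu\big[v_t(X)^2\big]\le C+C\int_0^t\E\big[M_s(\nu)^2\big]\,ds.
\end{equation}
This is trivial in case (a). In case (b) it is the usual second moment estimate under $\bP^\nu$, using \eqref{eq:growth} and the equality of $\bP^\nu$ and $\bP$ on $\cG_T$. By induction, each $\nu^k$ is a flow with $\E[M_t(\nu^k)^2]\le Ce^{Ct}$.

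Put $\Gamma_k:=L^2(M_T(\nu^{k-1})^2+2M_T(\nu^k)^2+M_T(\nu^{k+1})^2)$. Iterating Lemma \ref{lem:hell}, and using the inequality of arithmetic and geometric means together with $k!\ge(k/e)^k$, gives
\[
\dH(\nu^{k+1},\nu^k)^2\le\frac{2\,T^k\,\Gamma_1\cdots\Gamma_k}{k!}\le2\Big(\frac{eT(\Gamma_1+\dots+\Gamma_k)}{k^2}\Big)^k.
\]
As $\sup_k\E[\Gamma_k]<\infty$, the series $\sum_k\Gamma_k/k^2$ converges almost surely. By Kronecker's lemma, the expression in parentheses tends to zero. So $\nu^k$ converges almost surely in $\dH$ to a limit $\mu$.

Each $\mu_t$ is $\cG_t$ measurable, and $\E[M_T(\mu)^2]<\infty$ by Fatou's lemma. Hence $\mu$ is a flow, and so is $\Phi(\mu)$ by \eqref{eq:apriori}. Lemma \ref{lem:hell} gives
\[
\dH(\Phi(\mu),\nu^{k+1})^2\le T\big(L^2M_T(\mu)^2+L^2M_T(\Phi(\mu))^2+\Gamma_k\big)\,\dH(\mu,\nu^k)^2.
\]
By Fatou's lemma again, $\liminf_k\Gamma_k<\infty$ almost surely. Therefore $\Phi(\mu)=\mu$.
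\end{proof}

\subsection{Proof of the Well-Posedness Theorem}\label{sec:proof}

\noindent\emph{Proof Outline.} Weak solutions correspond to reference set-ups, by the preceding lemmas. It remains to see that the fixed point depends only on $B$ precisely when \eqref{eq:P} holds.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: existence.} A solution to \eqref{eq:one} gives a reference set-up with $\bG=\bF^B$ by Lemma \ref{lem:setup}. Lemma \ref{lem:fix} then gives a weak solution to \eqref{eq:MKV} in which $\mu$ is $\bF^B$ adapted. Conversely, removing the drift $\sigma\beta$ from a weak solution to \eqref{eq:MKV} gives a solution to \eqref{eq:one}. This proves part 1.

\emph{Step 2: the densities.} Let $\sigma^+$ be the Moore--Penrose inverse of $\sigma$. Replacing $\beta$ by its orthogonal projection $\sigma^+\sigma\beta$ leaves $b$ unchanged and preserves \eqref{eq:growth} and \eqref{eq:lip}. It may thus be assumed that $\beta=\sigma^+\sigma\beta$. On a reference set-up one then has
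\[
\beta\cdot dW=\big((\sigma^+)^\top\beta\big)\cdot dN,\qquad N:=X-X_0-\int b_0\,dt-\int\rho\,dB,
\]
and the local martingale $N$ is $\bF^{X,B}$ adapted. Consequently, for every $\bF^B$ adapted flow $\nu$,
\begin{equation}\label{eq:z}
Z^\nu_T=z(X,B)\quad\text{almost surely, for some Borel function }z>0.
\end{equation}

\emph{Step 3: sufficiency.} Suppose that \eqref{eq:two} is well posed. A weak solution to \eqref{eq:MKV} exists by Step 1. Represent an arbitrary one as $(\bP^\mu,W^\mu)$, where $\mu$ is the fixed point of $\Phi$ on a reference set-up. Replacing $\bG$ by $\bF^B$ gives a second reference set-up on the same space, with map $\Phi^B$ and fixed point $\mu^B$. Lemma \ref{lem:crit} gives \eqref{eq:P}. With $z$ as in \eqref{eq:z} for $\nu=\mu^B$, it follows that for Borel $f\ge0$,
\[
\int f\,d\Phi(\mu^B)=\E[z(X,B)f(X)|\cG_T]=\E[z(X,B)f(X)|B]=\int f\,d\mu^B.
\]
So $\mu^B$ is a fixed point of $\Phi$, and $\mu=\mu^B$ by Lemma \ref{lem:fix}.

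The iterates of $\Phi^B$ are obtained from $(X,W,B)$ by stochastic integration and conditioning on $B$. Hence the $\bP$ law of $(X,\mu^B,B,W^{\mu^B},Z^{\mu^B}_T)$ is determined by the $\bP$ law of $(X,W,B)$, which is unique by Lemma \ref{lem:cherny}. This determines the $\bP^\mu$ law of $(X,\mu,B,W^\mu)$. The identity $\mu=\Psi(B)$ and the adaptedness of $\mu$ are properties of that joint law, so they hold in every weak solution with the same $\Psi$.

\emph{Step 4: necessity.} Suppose that \eqref{eq:MKV} is well posed. Then \eqref{eq:one} has a solution. Take any reference set-up, with fixed point $\mu$. The density
\[
\frac{d\bP}{d\bP^\mu}=\cE\Big(-\int\beta(t,X,\mu_t)\cdot dW^\mu_t\Big)_T
\]
is a functional of the weak solution $(X,\mu,B,W^\mu)$. Thus $X$ has the same $\bP$ law on all reference set-ups, and \eqref{eq:one} is well posed by Lemma \ref{lem:setup}.

By Step 1 and uniqueness in joint law, $\mu$ is $\bF^B$ adapted, so \eqref{eq:z} applies with $\nu=\mu$. Since $\bP=\bP^\mu$ on $\cG_T$, for Borel $f\ge0$,
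\[
\E[f(X)|\cG_T]=\E^\mu\Big[\frac{f(X)}{z(X,B)}\,\Big|\,\cG_T\Big]=\int\frac{f(x)}{z(x,B)}\,\mu(dx).
\]
The right side is a function of $B$, so \eqref{eq:P} holds. By Lemma \ref{lem:crit}, \eqref{eq:two} is well posed. This completes part 2.

Part 3 follows from part 2, Lemma \ref{lem:crit} and Theorem \ref{thm:two}.
\end{proof}

\section{Sharpness of the Assumptions}\label{sec:sharp}

Assumption \ref{ass:dom} is not necessary for each individual equation, as the strongly solvable ones show. It is, however, the exact condition among bounds of the form $\kappa(t,x)\le\bar\kappa(t)$. In particular, no $L^p$ bound in time with $p<\infty$, and no exponential integrability, can replace it.

\begin{theorem}[Exact Threshold]\label{thm:sharp}
For a Borel function $\bar\kappa:I\to[0,\infty)$, the following are equivalent.
\begin{enumerate}[1.]
\item Every $t\in[0,T)$ has a right neighbourhood on which $\bar\kappa$ is essentially bounded.
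\item Equation \eqref{eq:MKV} is well posed whenever $\kappa(t,x)\le\bar\kappa(t)$ for all $(t,x)$, Assumption \ref{ass:drift} holds and \eqref{eq:one} is well posed.
\end{enumerate}
If 1 fails, there is a counterexample to uniqueness in joint law with scalar $X$, $W$ and $B$, and with $b=0$, $\lambda=\delta_0$, $\sigma>0$ and $\sigma^2+\rho^2=1$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} shows that 1 implies 2. Suppose that 1 fails at $t_0$. One can then choose inductively $T=t_1>t_2>\cdots$, decreasing to $t_0$, and Borel sets $A_j\subset(t_{j+1},t_j]$ of positive measure on which $\bar\kappa\ge2^j$.

Let $x(A_j)$ be a Borel function of $x_{\cdot\wedge t_j}$ that equals the Wiener integral $\int\1_{A_j}\,dx$ for Wiener almost every $x$. Put $s_j(x):=\sgn x(A_j)$, with $\sgn0:=1$. With $\epsilon_j:=2^{-j}$ and $r_j:=(1-\epsilon_j^2)^{1/2}$, define
\[
(\sigma,\rho)(t,x):=\begin{cases}(\epsilon_j,\ r_js_{j+1}(x)),&t\in A_j,\\ (1,0),&t\notin\bigcup_jA_j.\end{cases}
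\]
These coefficients are progressive, $\kappa\le\bar\kappa$ and $\sigma^2+\rho^2=1$. Take $b_0=\beta=0$ and $\lambda=\delta_0$.

By L\'evy's theorem, every solution to \eqref{eq:one} is a Brownian motion. A solution is obtained from independent Brownian motions $X$ and $V$ by setting $dW=\sigma\,dX-\rho\,dV$ and $dB=\rho\,dX+\sigma\,dV$. So \eqref{eq:one} is well posed. By Theorem \ref{thm:main}, it remains to find two solutions to \eqref{eq:two} with different laws.

One solution exists by Lemma \ref{lem:double}. It satisfies
\[
X^i(A_j)=\epsilon_jW^i(A_j)+r_js_{j+1}(X^i)B(A_j).
\]
The event $\{\epsilon_j|W^i(A_j)|\ge r_j|B(A_j)|\}$ has probability $\frac2\pi\arcsin\epsilon_j\le2^{-j}$. By the Borel--Cantelli lemma, almost surely
\[
s_j(X^i)=s_{j+1}(X^i)\sgn B(A_j)\qquad\text{for }i=1,2\text{ and all large }j.
\]
Hence $\eta:=\lim_js_j(X^1)s_j(X^2)\in\{-1,1\}$ exists. It is $\cF_{t_0}$ measurable, because $\bF$ is right-continuous.

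Let $\chi$ be any $\cF_{t_0}$ measurable sign, and multiply the increments of $X^2$ and $W^2$ after time $t_0$ by $\chi$. The driving process remains an $\bF$ Brownian motion, and each $s_j(X^2)$ is almost surely multiplied by $\chi$. The result is therefore another solution to \eqref{eq:two}, for which the limit above is $\chi\eta$. The choices $\chi=\eta$ and $\chi=-\eta$ make this limit almost surely $1$ and almost surely $-1$ respectively.
\end{proof}

Path dependence is not the cause of this failure. The next example uses the classical fact that the skew-product representation of planar Brownian motion from the origin determines it only up to a rotation. Identify $\bR^2$ with $\mathbb C$. Put $u(z):=z/|z|$ and $\epsilon(t):=e^{-1/t}$, with $u(0):=1$ and $\epsilon(0):=1$, and let $r:=(1-\epsilon^2)^{1/2}$.

\begin{theorem}[A Markovian Counterexample]\label{thm:markovex}
Let $W$ and $B$ be planar, $b=0$ and $\lambda=\delta_0$. Let $\sigma(t,x)$ and $\rho(t,x)$ be multiplication by $\epsilon(t)u(x_t)$ and $r(t)u(x_t)$ respectively. Then $\sigma$ is invertible and \eqref{eq:one}, with $b_0=0$, is well posed, but uniqueness in joint law fails for \eqref{eq:MKV}.
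\end{theorem}

\begin{proof}
Since $\sigma\sigma^\top+\rho\rho^\top=\Id$, equation \eqref{eq:one} is well posed and its solution is a planar Brownian motion. As before, it suffices to disprove uniqueness for \eqref{eq:two}.

Take a solution to \eqref{eq:two} and put $Y^i:=\int(\epsilon\,dW^i+r\,dB)$. For $t>0$, write $X^i_t=R^i_te^{\mathrm i\vartheta^i_t}$ with $R^i_t>0$ and $\vartheta^i$ continuous. It\^o's formula gives
\[
dR^i=d\operatorname{Re}Y^i+\frac{dt}{2R^i},\qquad d\vartheta^i=\frac{d\operatorname{Im}Y^i}{R^i}.
\]
Let $D_t:=\sup_{s\le t}|Y^1_s-Y^2_s|$. The drift of $R^1-R^2$ has the opposite sign to $R^1-R^2$. Integrating from the last zero of $R^1-R^2$ before $t$ gives $|R^1_t-R^2_t|\le2D_t$. Doob's inequality gives $\E[D_{1/n}^2]\le16e^{-2n}$, so $\sum_n\bP(D_{1/n}>e^{-(n+1)/2})<\infty$. Thus, almost surely, $D_t\le e^{-1/(2t)}$ for all small $t$.

Spitzer's test \cite{Spitzer} states that if $g$ decreases to zero and $\int^\infty dt/(t|\log g(t)|)<\infty$, then the modulus of a planar Brownian motion almost surely exceeds $\sqrt t\,g(t)$ for all large $t$. With $g(t)=e^{-\sqrt t}$ and time inversion, this gives $R^i_t\ge e^{-1/(8t)}$ for all small $t$. For such $t$, the quadratic variation of $\vartheta^1-\vartheta^2$ has density
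\[
\frac{\epsilon^2}{(R^1)^2}+\frac{\epsilon^2}{(R^2)^2}+r^2\Big(\frac1{R^1}-\frac1{R^2}\Big)^2\le2e^{-7/(4t)}+4e^{-1/(2t)}.
\]
This is integrable at zero, so $\vartheta^1_t-\vartheta^2_t$ converges as $t\downarrow0$. Hence $\eta:=\lim_{t\downarrow0}u(X^1_t)/u(X^2_t)$ exists and is $\cF_0$ measurable. Both $(X^1,\eta X^2)$ and $(X^1,-\eta X^2)$ solve \eqref{eq:two}. The corresponding limits are $1$ and $-1$, so their laws differ.
\end{proof}

\begin{remark}\label{rem:other}
Two further restrictions in Theorem \ref{thm:main} cannot be dropped, even for bounded scalar coefficients with $\sigma\ge1$. In both examples $\bG=\bF^B$.

\emph{The diffusion coefficients cannot depend on the measure in a merely $\dTV$ Lipschitz way.} Let $E_t$ be the set of paths with $\limsup_n\sum_{k=1}^{2^n}(x_{kt/2^n}-x_{(k-1)t/2^n})^2>t$. Take $b=0$, $\lambda=\delta_0$, $\sigma=1$ and $\rho(t,m)=c\,m(E_t)$, with any $c>0$. Then $X=W$ and $X=W+cB$ are both solutions. Likewise, $W$ and $(1+c)W$ are both solutions when $\sigma(t,m)=1+c\,m(E_t)$ and $\rho=0$.

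\emph{The Lipschitz condition cannot be replaced by a H\"older condition.} Let $\alpha\in(0,1)$, $\sigma=\rho=1$, $\lambda=(\delta_{-1}+\delta_1)/2$ and
\[
b(t,x,m):=\sgn(x_0)\,\Big|\iint\1_{\{y_0>z_0\}}\tanh(y_t-y_0-z_t+z_0)\,m(dy)\,m(dz)\Big|^\alpha.
\]
This drift is $\alpha$-H\"older for $\dTV$. The process $X_t=X_0(1+h(t))+W_t+B_t$ is a solution whenever $h(0)=0$ and $h'(t)=|\frac14\E\tanh(2h(t)+\sqrt2W_t)|^\alpha$. The right side is continuous, vanishes at $h=0$, and is at least a positive multiple of $h^\alpha$ for $h\in[0,1]$. So both $h=0$ and the non-zero maximal solution of this ordinary differential equation give solutions.
\end{remark}

\appendix
\section{Appendix}

\subsection{Martingale Representation and Joint Uniqueness}

Consider an SDE with progressive coefficients and a prescribed initial law, driven by a Brownian motion $V$:
\begin{equation}\label{eq:gen}
dY_t=c(t,Y)\,dt+\Sigma(t,Y)\,dV_t.
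\end{equation}
If it is well posed, the law $\Lambda$ of $Y$ is the only solution of the associated martingale problem, and hence an extremal one. The theorem of Jacod and Yor \cite{JY} therefore applies; see also \cite[Theorem III.4.29]{JS}.

\begin{theorem}[Martingale Representation]\label{thm:JY}
Let \eqref{eq:gen} be well posed, and put $N:=y-y_0-\int c(t,y)\,dt$ on the canonical space. Every $f\in L^2(\Lambda)$ has the form $f=f_0(y_0)+\int_0^TH_t\cdot dN_t$, where $f_0(y_0)\in L^2(\Lambda)$ and $H$ is predictable with $\E^\Lambda\int_0^T|\Sigma^\top H|^2\,dt<\infty$. Consequently, in every weak solution,
\[
f(Y)=f_0(Y_0)+\int_0^T(\Sigma^\top H)(t,Y)\cdot dV_t.
\]
\end{theorem}

The next result is due to Cherny \cite{Cherny}. A proof using his auxiliary Brownian motion is included to cover random initial values.

\begin{lemma}[Joint Uniqueness]\label{lem:cherny}
If \eqref{eq:gen} is well posed, then $(Y,V)$ has the same law in all weak solutions.
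\end{lemma}

\begin{proof}
Let $\Pi:=(\Sigma^+\Sigma)(t,Y)$, an orthogonal projection, and adjoin an independent Brownian motion $V'$. Then $U:=\int(\Id-\Pi)\,dV+\int\Pi\,dV'$ is a Brownian motion. For a deterministic step function $h$, the process $V-\int(\Id-\Pi)h\,dt$ is a Brownian motion under $\cE(\int h\cdot dU)_T\,\bP$. Since $\Sigma(\Id-\Pi)=0$, the process $Y$ still solves \eqref{eq:gen} under this measure, with the same initial law. Uniqueness gives
\[
\E\Big[f(Y)\,\cE\Big(\int h\cdot dU\Big)_T\Big]=\E[f(Y)]
\]
for bounded Borel $f$. These exponentials are total in $L^2(\cF^U_T)$, so $Y$ and $U$ are independent and their joint law is determined. The formula $V=\int\Sigma^+\,dN(Y)+\int(\Id-\Pi)\,dU$ then determines the law of $(Y,V)$.
\end{proof}

\subsection{Conditioning Stochastic Integrals}

For bounded integrands, the following is \cite[Lemma A.5]{HSS}.

\begin{lemma}\label{lem:fubini}
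On a set-up, let $J$ and $K$ be $\bF$ predictable and square integrable for $dt\otimes\bP$. There is a $\bG$ predictable process $\hat K$ with $\hat K_t=\E[K_t|\cG_T]$ for almost every $t$, and
\[
\E\Big[\int_0^TJ_t\cdot dW_t\,\Big|\,\cG_T\Big]=0,\qquad \E\Big[\int_0^TK_t\cdot dB_t\,\Big|\,\cG_T\Big]=\int_0^T\hat K_t\cdot dB_t.
\]
\end{lemma}

\begin{proof}
The first identity holds because $\int J\cdot dW$ is an $\bH$ martingale. If $K=U\1_{(s,t]}$ with $U$ bounded and $\cF_s$ measurable, the second holds with $\hat K=\E[U|\cG_s]\1_{(s,t]}$, by i) of Definition \ref{def:setup}. The map $K\mapsto\hat K$ is linear and contracts the $L^2(dt\otimes\bP)$ norm, so the general case follows by density and the It\^o isometry.
\end{proof}

\end{document}
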